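\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\good}{\mathrm{good}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Bun}{Bun}
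\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\THom}{THom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{The Oka property of tame and wild character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the irreducible representations of a surface group in a complex reductive group form an Oka manifold, as do the irreducible twisted Stokes representations with any given formal data. The genus is assumed to be at least two, and at least three if the group has a simple factor of rank one.
\end{abstract}

\maketitle

\section{Introduction}

This article establishes the Oka principle for the character varieties of Riemann surfaces of higher genus, with arbitrary reductive structure group.

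A complex manifold $X$ is \emph{Oka} if every holomorphic map to $X$ from a neighbourhood of a compact convex set $K\subset\IC^m$ is a uniform limit on $K$ of entire maps $\IC^m\to X$. (We allow $X$ to be disconnected.) Every continuous map from a Stein manifold to $X$ is then homotopic to a holomorphic one, with approximation and interpolation \cite[Ch.~5]{For}. For a character variety this means that the only obstructions to constructing holomorphic families of irreducible representations over a Stein base are topological. The difficulty lies in the surface relation $\prod[A_i,B_i]=1$: each generator can be approximated by an entire function, but doing so destroys the relation.

The question also concerns differential equations. The Oka property depends only on the complex manifold, so it is shared by the moduli spaces of connections on which the isomonodromy equations live. From this viewpoint it is natural to allow irregular singularities, ramified or not, and we will do so throughout.

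\subsection{Summary of results}

The earlier results that we know of concern rank two. Andrist \cite{And} proved the symplectic density property for the cubic surfaces of Markov type. An, Du, Guo, Wang and Xie \cite[Prop.~6.1]{ADGWX} proved that the irreducible locus of the $\SL_2(\IC)$ or $\GL_2(\IC)$ character variety of a closed surface of genus $g\ge2$ is elliptic, and hence Oka. They go on to treat resolutions, representation varieties and parabolic connections in rank two.

These proofs use Goldman's twist flows \cite{Gol}, which do not suffice for general groups. For example, map a surface group onto the non-toral subgroup $(\IZ/2)^3$ of $G_2$. This representation is irreducible, but every element of its image has semisimple centraliser. All invariant functions on $G_2$ are critical at such elements, so every twist flow fixes the representation.

Let $\Sigma$ be a compact Riemann surface of genus $g$ and let $G$ be a connected complex reductive group. We will assume that
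\begin{equation}\label{hyp}
g\ge 3,\quad\text{or}\quad g=2\text{ and $G$ has no simple factor of rank one.}\tag{$*$}
\end{equation}
Choose some marked points, a local system of groups $\cG$ with fibre $G$, an irregular class at each marked point, and a twisted conjugacy class for each formal monodromy. Let $\cR$ be the resulting variety of Stokes representations \cite{Boa14,BY15}, with its action of the group $\bH$ of changes of framing. The definitions are recalled in \S\ref{ssn:stokes}. Let $\cR^\irr$ be the irreducible locus, and let $\cR^\good\subset\cR^\irr$ be the locus where every automorphism is central.

\begin{thm}\label{thm:main}
If \eqref{hyp} holds, then $\cR^\irr$ and the good locus $\cR^\good/\bH$ of the twisted wild character variety are Oka manifolds.
\end{thm}

The formal data are arbitrary: they need not be generic, semisimple or unramified. For trivial data one has $\cR=\Hom(\pi_1(\Sigma),G)$. For the constant groups $\GL_n$ and $\SL_n$ every irreducible point is good. Taking the case $n=g=2$ from \cite{ADGWX}, we obtain:

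\begin{cor}
For all $n$ and all $g\ge2$, the irreducible loci of the $\SL_n(\IC)$ and $\GL_n(\IC)$ character varieties of the closed surface of genus $g$ are Oka.
\end{cor}

Hypothesis \eqref{hyp} enters only through the dimension estimates of \S\ref{sn:deg}. We do not treat genus zero or one, or rank one factors in genus two.

The proof takes place on the other side of the Riemann--Hilbert correspondence, where there are many polynomial deformations. Passing to a ramified cover lets us treat the twists of the group and of the formal types together. We then move the underlying bundle along a complete rational curve of Hecke modifications. Finding a connection on the moving bundle is a linear problem, but its rank drops where the bundle has infinitesimal automorphisms, and this may happen at the very point we start from. The main step, Proposition \ref{prop:linear}, solves such linear problems polynomially and with parameters.

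Several ingredients are borrowed. The rational curves are of the kind introduced by Narasimhan--Ramanan \cite{NR}. The dimension estimates follow the proof by Beilinson--Drinfeld that the stack of bundles is very good \cite[\S2.10]{BD}. Moving a finite subscheme of a relative curve into the affine line is the device behind the presentation lemmas of Quillen and Gabber \cite{CHK}. The passage from deformations to the Oka property is due to Gromov \cite{Gro} and Kusakabe \cite{Kus}.

Sections \ref{sn:sprays} and \ref{sn:conn} set up the two sides of the correspondence. Section \ref{sn:deg} bounds the locus of degenerate bundles, \S\ref{sn:hecke} constructs the families of Hecke modifications, and \S\ref{sn:linear} solves the linear problem. Theorem \ref{thm:main} is proved in \S\ref{sn:proof}, which closes with examples.

\section{Sprays and Stokes representations}\label{sn:sprays}

\subsection{Sprays}

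A \emph{spray} over a holomorphic map $f:\Omega\to X$ is a holomorphic map $s:\Omega\times\IC^j\to X$ with $s(x,0)=f(x)$. It is \emph{dominating} at $x$ if $t\mapsto s(x,t)$ is a submersion at $t=0$.

\begin{thm}[Kusakabe \cite{Kus}]\label{thm:kus}
Suppose that for every compact convex $K\subset\IC^m$ and every holomorphic map $f$ from a neighbourhood of $K$ to $X$, there is a dominating spray over $f$ on some neighbourhood of $K$. Then $X$ is Oka.
\end{thm}

We will use two other standard facts \cite[Ch.~5]{For}. If $X'\to X$ is a covering, or a holomorphic principal bundle for a complex Lie group, then $X'$ is Oka if and only if $X$ is. By Grauert's theorem, holomorphic principal bundles on a convex open subset of $\IC^m$ are trivial.

\subsection{Stokes representations}\label{ssn:stokes}

Let $\alpha\subset\Sigma$ be finite and non-empty. Let $\cG$ be a local system of groups on $\Sigma\setminus\alpha$ with fibre $G$ and finite monodromy in $\Out(G)$. Fix an irregular class at each point of $\alpha$. These data determine a surface $\widetilde\Sigma$, obtained from the real oriented blow-up of $\Sigma$ at $\alpha$ by making one extra puncture for each singular direction. A Stokes local system $\IL$ is a $\cG$-local system on $\widetilde\Sigma$, graded near the boundary according to the irregular classes, whose monodromy around each extra puncture lies in the corresponding unipotent Stokes group.

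By \cite[Thm.~1]{BY15}, the framed Stokes local systems form a smooth affine variety $\THom_{\mathbb S}(\Pi,G)$, where $\Pi$ is the fundamental groupoid of $\widetilde\Sigma$. This variety is a twisted quasi-Hamiltonian space for the reductive group $\bH$ of changes of framing, and the moment map $\mu$ records the inverses of the formal monodromies. Fix a twisted conjugacy class $\cC$ and put
$$\cR=\mu^{-1}(\cC).$$
A closed surface corresponds to one marked point, with trivial irregular class and $\cC=\{1\}$.

We call $\IL$ \emph{irreducible} if its local system of Lie algebras $\ad(\IL)$ has no sub-local system of proper parabolic subalgebras compatible with the gradings. The irreducible points are exactly the stable points for $\bH$ \cite{BY23}. They thus form an open set on which $\bH$, modulo the kernel of the action, acts properly with finite stabilisers. In particular $\cR^\good\to\cR^\good/\bH$ is a principal bundle.

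A moment map is a submersion wherever the stabiliser is finite \cite[Prop.~4.1]{AMM}. So $\cR^\irr$ is a manifold if $G$ is semisimple, and the next subsection shows this in general.

\subsection{Reduction to the adjoint group}\label{ssn:adj}

Consider the isogeny $G\to G'=G_{\rm ad}\times G/[G,G]$. As $\Pi$ is a free groupoid, it induces a finite covering between the spaces of all twisted representations of $\Pi$. The preimage of a Stokes group, or of a twisted conjugacy class, is a finite disjoint union of central translates of the original one. Hence $\cR$ is open and closed in a finite covering of $\cR_{\rm ad}\times\cR_{\rm ab}$. The factor $\cR_{\rm ab}$ is either empty or a coset of a closed subgroup of a torus, so it is Oka.

Irreducibility depends only on the adjoint Stokes local system $\IL$, and so does goodness. Indeed $\IL$ defines an inner form $\cG_\IL$ of $\cG$, and a lift of an irreducible $\IL$ is good exactly when no non-trivial automorphism of $\IL$ lifts to a flat section of $\cG_\IL$. Let $\cR^G_{\rm ad}\subset\cR^\irr_{\rm ad}$ be the set defined by this condition.

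The pairs consisting of a point of $\cR^\irr_{\rm ad}$ and a non-trivial automorphism form a space which is finite over $\cR^\irr_{\rm ad}$. The obstruction to lifting the automorphism is a torsion element of $H^1(\widetilde\Sigma,Z(\cG))$ which varies continuously, so it is locally constant. The complement of $\cR^G_{\rm ad}$ is therefore the image of a union of connected components of this space of pairs, and is closed.

To prove Theorem \ref{thm:main} it is thus enough to show that $\cR^\irr_{\rm ad}$ and $\cR^G_{\rm ad}$ are Oka. From now on $\g$ denotes the semisimple Lie algebra of $G_{\rm ad}$, and $(\ ,\ )$ its Killing form.

\section{Connections on an orbifold curve}\label{sn:conn}

\subsection{Normal forms}

Choose a $\IQ$-subspace $\Theta\subset\IC$ with $\IC=\IQ\oplus\Theta$. The irregular class and the twisted conjugacy class at a marked point determine a formal connection up to isomorphism. After taking an $r$-th root $w$ of the local coordinate it becomes
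\begin{equation}\label{eq:normal}
\nabla_0=d-\ad\pi_0,\qquad \pi_0=dQ+\Lambda\frac{dw}{w},
\end{equation}
on $\g(\!(w)\!)$, with descent datum an element $\tau\in\Aut(\g)$ such that $\tau^r=1$. Here $Q$ is a polynomial in $w^{-1}$ without constant term, with coefficients in a Cartan subalgebra, and
$$Q(e^{2\pi i/r}w)=\tau Q(w),\qquad \tau\Lambda=\Lambda,\qquad[\Lambda,Q]=0.$$

We can arrange that \emph{the eigenvalues of $\ad\Lambda$ lie in $\Theta$} (cf.\ \cite{BV83}). To see this, work in the Zariski closure of the group generated by the formal monodromy. The splitting $\IC^*\cong\IQ/\IZ\oplus\Theta$ factorises the formal monodromy there as $\tau^{-1}\exp(2\pi i\ad\Lambda')$, with $\tau$ of finite order and the eigenvalues of $\ad\Lambda'$ in $\Theta$. The identity component of this group fixes $Q$. Now enlarge $r$ so that $\tau^r=1$, and put $\Lambda=r\Lambda'$. We use the same $r$ at all the marked points.

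\begin{lem}\label{lem:formal}
1) Every automorphism of $(\g(\!(w)\!),\nabla_0)$ is constant. Every rank one subconnection of an exterior power is spanned by a constant common eigenvector of $Q$ and $\Lambda$.

2) If $b\in\g[\![w]\!]dw$, then there is a unique formal gauge transformation congruent to $1$ modulo $w$ taking $\nabla_0+\ad b$ to $\nabla_0$. Its coefficients are polynomial in those of $b$.
\end{lem}

\begin{proof}
In any tensor construction, a rank one subconnection lies in a single eigenspace of $Q$. After removing that exponential factor it is regular singular, so it has a generator $\sum v_iw^i$ with $\Lambda v_i=(i+\kappa)v_i$ for a constant $\kappa$. Since $\Theta\cap\IZ=0$, only one $v_i$ is non-zero. For a horizontal vector we have $\kappa=0$, and so $i=0$. This proves 1).

For $i\ge0$ the image of $w^{i+1}\g[\![w]\!]$ under $\nabla_0$ contains $w^i\g[\![w]\!]dw$. On the centraliser of $Q$ this holds because $\ad\Lambda$ has no positive integer eigenvalue. On the other eigenspaces of $Q$ it holds because the term $dQ$ dominates. So the Taylor coefficients of $b$ can be removed one after another. Uniqueness follows from 1).
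\end{proof}

\subsection{Polar bundles}

As $g\ge1$, there is a finite Galois cover $\Sigma'\to\Sigma$, with group $\Gamma$, which has ramification index $r$ over $\alpha$ and is unramified elsewhere. Let $\cX=[\Sigma'/\Gamma]$, let $\omega$ be its canonical bundle, and view $\alpha$ as a reduced divisor on $\cX$.

A vector bundle $F$ on $\cX$ is an equivariant bundle $F'$ on $\Sigma'$. Its cohomology is the invariant part of that of $F'$, and $\deg F=\deg F'/|\Gamma|$. Serre duality holds. The invariant direct image of $F'$ on $\Sigma$ pulls back to a subsheaf of $F'$ of full rank, so Riemann--Roch on $\Sigma$ gives
\begin{equation}\label{eq:RR}
-\chi(F)\ \ge\ (g-1)\rk F-\deg F.
\end{equation}

Let $\Bun$ be the stack of bundles $E$ of Lie algebras on $\cX$, with fibre $\g$ and with isotropy actions given by the elements $\tau$, together with an identification of the associated $\Out(\g)$-torsor with that of $\cG$. This identification is a discrete datum, which all isomorphisms will be understood to respect. The Killing form makes $E$ self-dual, so $\deg E=0$. The stack $\Bun$ is smooth of dimension $-\chi(E)$.

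\begin{defn}
A \emph{polar bundle} is a pair $(E,\pi)$, where $E\in\Bun$ and $\pi$ is a principal part along $\alpha$ of an $E$-valued one-form, equal at each marked point to $\pi_0$ in some equivariant trivialisation. A \emph{connection} on $(E,\pi)$ is a meromorphic connection on $E$ which preserves the bracket, is holomorphic away from $\alpha$, and has principal part $-\ad\pi$.
\end{defn}

Let $\fP$ be the stack of polar bundles and let $\fM$ be the stack of triples $(E,\pi,\nabla)$. Derivations of $\g$ are inner, so the local connections on $(E,\pi)$ form a torsor under $E\otimes\omega$.

Fix an integer $N$ at least as large as the pole orders of the forms $\pi_0$. Let $\Bun_N$ be the stack of bundles with an equivariant trivialisation modulo $w^N$ at each marked point. There are smooth surjections $\Bun_N\to\fP\to\Bun$. The tangent space of $\Bun_N$ at $E$ is $H^1(E(-N\alpha))$, which is dual to
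\begin{equation}\label{eq:W}
W=H^0(E\otimes\omega(N\alpha)).
\end{equation}

\subsection{The Riemann--Hilbert correspondence}

By Lemma \ref{lem:formal}, every object of $\fM$ has the prescribed formal types, and every meromorphic connection with these formal types comes from a unique object of $\fM$. Moreover holomorphic families in $\fM$ are isoformal.

An object of $\fM$ is a vector bundle with a connection and a horizontal bracket. So we may apply the irregular Riemann--Hilbert correspondence for vector bundles \cite[Ch.~IV]{Mal}, \cite{Boa21}, which respects tensor products and holds in isoformal holomorphic families \cite{BV89}, \cite[Ch.~II]{Sab}. In our notation it reads as follows.

\begin{thm}\label{thm:RH}
For any complex manifold $S$, taking Stokes data is an equivalence from holomorphic families of objects of $\fM$ over $S$ to holomorphic principal $\bH$-bundles on $S$ equipped with an equivariant holomorphic map to $\cR_{\rm ad}$. The irreducible points correspond to the connections which preserve no subbundle of proper parabolic subalgebras.
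\end{thm}

\begin{lem}\label{lem:degzero}
If $(E,\pi,\nabla)\in\fM$ and the subbundle $\fp\subset E$ is preserved by $\nabla$, then $\deg\fp=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:formal}, the residues of the induced connection on the line bundle $\det\fp$ over $\Sigma'$ lie in $\Theta$. Its degree is minus their sum, and so lies in $\Theta\cap\IZ=0$.
\end{proof}

\section{Degenerate bundles}\label{sn:deg}

Call $E\in\Bun$ \emph{degenerate} if it has a non-trivial automorphism, or a subbundle of proper parabolic subalgebras of degree $\ge0$. Such subbundles form a bounded family over any base of finite type, so degeneracy is a locally constructible condition. Let $\fD\subset\Bun$ be the closure of the set of degenerate bundles. Note that $H^0(E)=0$ outside $\fD$.

\begin{prop}\label{prop:codim}
Assume \eqref{hyp}.

1) For $j\ge1$, the locus where $h^0(E)=j$ has codimension at least $j+2$ in $\Bun$.

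2) $\fD$ has codimension at least $2$ in $\Bun$.
\end{prop}

\begin{proof}
Hypothesis \eqref{hyp} will be used in the following form: if $g=2$, then every proper parabolic subalgebra of $\g$ has codimension $m\ge2$.

1) It is enough to show that the pairs $(E,s)$ with $0\ne s\in H^0(E)$ form a stack of dimension at most $\dim\Bun-2$.

The characteristic polynomial of $\ad s$ is constant, so there is a global Jordan decomposition $s=s_{\rm s}+s_{\rm n}$. The centraliser $\fl$ of $s_{\rm s}$ is a bundle of Levi subalgebras. Let $\fz$ be its centre. At the generic point of the curve, $s_{\rm n}$ defines the Jacobson--Morozov filtration $\fl_{\ge i}$ of $\fl$. This extends over $\cX$, since flag varieties are complete. Let $\fl_i$ be the graded pieces.

Then $s_{\rm n}$ is a section of $\fl_{\ge2}$, and $\ad s_{\rm n}:\fl_{\ge0}\to\fl_{\ge2}$ is generically surjective. The bundles $\fl_i$ and $\fl_{-i}$ are dual. Also $\ad s_{\rm n}:\fl_{-1}\to\fl_1$ is generically bijective, so $\deg\fl_{-1}\le0$.

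The triple $(E,\fl,\fl_{\ge\bullet})$ is a reduction of structure group, of one of finitely many types, with adjoint bundle $\fl_{\ge0}$. The deformations of this triple together with $s_{\rm n}$ are governed by the complex $\fl_{\ge0}\to\fl_{\ge2}$. Its second hypercohomology vanishes, as the cokernel is torsion. These data therefore form a smooth stack of dimension $-\chi(\fl_0)-\chi(\fl_1)$. The bundle $\fz$ has finite structure group, so the choice of $s_{\rm s}\in H^0(\fz)$ adds at most $\rk\fz$ parameters.

The total dimension thus falls short of $\dim\Bun=-\chi(E)$ by at least
$$\delta=-\chi(F)-\rk\fz,\qquad\text{where}\quad F=E/\fl\ \oplus\ \fl_{-1}\ \oplus\ \bigoplus_{|i|\ge2}\fl_i.$$
The bundle $E/\fl$ is self-dual, so $\deg F=\deg\fl_{-1}\le0$. By \eqref{eq:RR} we get $\delta\ge(g-1)\rk F-\rk\fz$. If $\fl=E$, then $\fz=0$ and $s_{\rm n}\neq0$, so $\rk F\ge2$ and $\delta\ge2$. Otherwise $\rk E/\fl=2m$, where $m$ is the codimension of a proper parabolic subalgebra, and $\rk\fz\le m$. Then $\delta\ge(2g-3)m\ge2$.

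2) The pairs $(E,\fp)$, with $\fp$ a bundle of parabolic subalgebras of codimension $m\ge1$, form a smooth stack of dimension $-\chi(\fp)$. If $\deg\fp\ge0$, this falls short of $\dim\Bun$ by $-\chi(E/\fp)\ge(g-1)m\ge2$.

Bundles with infinitely many automorphisms are covered by 1). The pairs $(E,\gamma)$, with $\gamma\ne1$ an automorphism of finite order, form a smooth stack of dimension $-\chi(E^\gamma)$. Since $\gamma$ is fibrewise inner, the self-dual bundle $E/E^\gamma$ has rank at least two. So the shortfall is $-\chi(E/E^\gamma)\ge2$.
\end{proof}

\begin{defn}
An open substack $\fU\subset\fM$ is \emph{admissible} if its objects have no non-zero horizontal sections, and it contains every object whose underlying bundle lies outside $\fD$.
\end{defn}

\begin{lem}\label{lem:adm}
The sets $\cR^\irr_{\rm ad}$ and $\cR^G_{\rm ad}$ correspond to admissible open substacks of $\fM$.
\end{lem}

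\begin{proof}
By Lemma \ref{lem:degzero}, a connection is reducible exactly when it preserves a subsheaf of degree zero which is generically a proper parabolic subalgebra. This is a Zariski closed condition, by properness of the Quot scheme.

By \S\ref{ssn:adj}, the irreducible connections outside $\cR^G_{\rm ad}$ form the image of a union of connected components of the automorphism scheme. This image is constructible and analytically closed, so it is Zariski closed in the irreducible locus.

Irreducible connections have finite automorphism groups, hence no horizontal sections. Finally, a connection on a bundle outside $\fD$ has no non-trivial automorphism, and is irreducible by Lemma \ref{lem:degzero}.
\end{proof}

\section{Hecke lines}\label{sn:hecke}

Choose an $\mathfrak{sl}_2$-triple for a long root in each simple ideal of $\g$, and let $(e,h,f)$ be their sum. The adjoint orbit of $e$ is the product of the minimal nilpotent orbits. It spans $\g$ and is preserved by $\Aut(\g)$.

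The elements $z^{-1}e$ and $zf$ generate an action of $\SL_2(\IC)$ on the Lie algebra $\g(\!(z)\!)$. The stabiliser of $L_0=\g[\![z]\!]$ is a Borel subgroup, so the orbit of $L_0$ is a family of lattices $L_u$ indexed by $u\in\IP^1$. Explicitly,
$$L_u=\exp(uz^{-1}\ad e)L_0\quad(u\in\IC),\qquad L_\infty=z^{-\ad h}L_0.$$
Each $L_u$ is a self-dual Lie subalgebra lying between $z^2L_0$ and $z^{-2}L_0$. For $u\ne0$ it contains an element with leading term $z^{-2}e$. Pairing with this element shows that
\begin{equation}\label{eq:perp}
\varphi\in L_0\cap L_u,\quad u\ne0\qquad\Longrightarrow\qquad(e,\varphi(0))=0.
\end{equation}

Now let $(E,\pi)$ be a polar bundle. Choose distinct points $y_1,\dots,y_k\in\Sigma\setminus\alpha$. At each of them choose a local coordinate $z$ and a trivialisation of $E$ modulo $z^4$. For
$$u\in B=(\IP^1)^k,$$
let $E_u$ be the bundle obtained by replacing $L_0$ by $L_{u_i}$ at $y_i$, for each $i$. Nothing is changed near $\alpha$, so we obtain a morphism $B\to\fP$, which lifts to $\Bun_N$. Let $e_i\in E_{y_i}$ correspond to $e$, and define linear forms on the space $W$ of \eqref{eq:W} by
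$$\ell_i(\varphi)=\operatorname{Res}_{y_i}(z^{-1}e_i,\varphi).$$

\begin{prop}\label{prop:hecke}
One can choose $k$ and $y_1,\dots,y_k$ so that the following hold for all trivialisations in a dense Zariski open set.

1) The forms $\ell_i$ span $W^*$, and $B\to\fP$ is smooth at $0$.

2) The set $\{u: E_u\in\fD\}$ has codimension at least $2$ in $B$. For $j\ge1$, the set $\{u:h^0(E_u)=j\}$ has codimension at least $j+2$.
\end{prop}

\begin{proof}
Let $\nu=\dim W$, and take $k\ge\nu+h^0(E)+2\nu\dim\g+2$. The pairs $(y,e')$, with $y\in\Sigma\setminus\alpha$ and $e'\in E_y$ conjugate to $e$, form an irreducible variety. The corresponding linear forms span $W^*$. So for $k$ general pairs, any $\nu$ of the forms $\ell_i$ are a basis of $W^*$.

Fix such points $y_i$. Let $J$ be the variety of $k$-tuples of trivialisations for which the forms $\ell_i$ have this property. It is open and dense in the variety of all $k$-tuples. The Kodaira--Spencer class of $\partial/\partial u_i$ at $u=0$ is $\pm\ell_i\in W^*$, so 1) holds throughout $J$.

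Let $B^\circ\subset B$ be the set of points with at least $\nu$ non-zero coordinates. Fix $u\in B^\circ$, and consider $E_u$ as a function of the trivialisations. We claim that the resulting map $J\to\Bun_N$ is smooth. The image of its differential is that of the connecting map
$$H^0\bigl((E+E_u)/E_u\bigr)\longrightarrow H^1(E_u(-N\alpha)).$$
The cokernel is $H^1((E+E_u)(-N\alpha))$, which is dual to the subspace $H^0((E\cap E_u)\otimes\omega(N\alpha))$ of $W$. By \eqref{eq:perp} this subspace is killed by at least $\nu$ of the $\ell_i$, so it is zero. This proves the claim.

It follows that a locus of codimension $c$ in $\Bun$ pulls back to a locus of codimension at least $c$ in $J\times B^\circ$, and hence in the general fibre over $J$. Only finitely many values of $h^0$ occur. So Proposition \ref{prop:codim} gives 2) on $B^\circ$.

The set $B\setminus B^\circ$ has dimension less than $\nu$, and $h^0(E_u)\le h^0(E)+2\nu\dim\g$ on it. So 2) holds there as well, by the choice of $k$.
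\end{proof}

\section{Polynomial solutions of linear equations}\label{sn:linear}

This section is independent of the previous ones. Let $A$ be the local ring of a complex variety at a closed point $o$, and let $S=\operatorname{Spec}A$. A subscript $o$ will denote the closed fibre. Let $B=(\IP^1)^k$ and $B_S=S\times B$.

Suppose we are given vector bundles $F_0,F_1$ on $B_S$, an affine bundle $\cA$ modelled on $F_0$, and a fibrewise affine map $\Phi:\cA\to F_1$ with linear part $\phi:F_0\to F_1$. Let
$$Y=\Phi^{-1}(0),$$
and let $\sigma:S\to Y$ be a section lying over $0\in B$. Let $D\subset B_S$ be a closed set outside which $\phi$ is surjective. Assume that:
\begin{enumerate}
\item[a)] $\Phi_o$ is transverse to the zero section at $\sigma(o)$;
\item[b)] $D_o$ has codimension at least $2$ in $B$;
\item[c)] for $j\ge1$, the set where $\phi_o$ has cokernel of dimension $j$ has codimension at least $j+2$ in $B$.
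\end{enumerate}

\begin{prop}\label{prop:linear}
Let $U\subset Y$ be an open set containing $\sigma(o)$ and all the points not lying over $D$. Let $T'$ be a proper subspace of $T_{\sigma(o)}Y_o$. Then there is an $S$-morphism $c:\IA^1_S\to U$ with $c(0)=\sigma$ and $c_o'(0)\notin T'$.
\end{prop}

\begin{proof}
We will first find a curve through $\sigma$, of uncontrolled genus. We then replace it by a line which agrees with it along a suitable finite subscheme.

\emph{Step 1: a compactification.}
Write $\cA=\{\lambda=1\}$ inside a vector bundle $F$, where $\lambda:F\to\cO$ is a surjection with kernel $F_0$. Extend $\Phi$ linearly to $F$. Let $\overline Y$ be its zero scheme in the bundle of lines in $F$. Then $\overline Y$ is projective over $S$, and $Y$ is the open set where $\lambda\ne0$.

Put $n=k+\rk F_0-\rk F_1$. Away from $D$, the scheme $\overline Y$ is a projective bundle, smooth of relative dimension $n$ over $S$, and $\lambda=0$ is a bundle of hyperplanes in it. Where $\phi$ has cokernel of dimension $j$, the fibre of $\overline Y\to B_S$ has dimension at most $n-k+j$. So by b) and c), the part of $\overline Y_o$ over $D_o$ has dimension at most $n-2$.

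Choose a section $\Delta$ of a sufficiently ample line bundle on $B_S$ which annihilates $\coker\phi$, vanishes on $S\times\{0\}$, and is not identically zero on the closed fibre. This is possible because both ideal sheaves involved are the unit ideal at a general point of the closed fibre. In $\overline Y_o$ the set $\{\Delta=0\}$ has dimension at most $n-1$, and the set $\{\Delta=\lambda=0\}$ has dimension at most $n-2$.

\emph{Step 2: a finite subscheme.}
Embed $\overline Y$ in a projective space over $S$. Choose $n-1$ general hyperplanes through $\sigma(o)$, lift them to hyperplanes containing $\sigma$, and let $C$ be their intersection with $\overline Y$. By a) and Bertini's theorem we have the following:
\begin{itemize}
\item $C_o$ has no point over $D_o$, except possibly $\sigma(o)$;
\item $C$ is smooth of relative dimension one over $S$ at all points of $C_o$;
\item the tangent line to $C_o$ at $\sigma(o)$ is not contained in $T'$;
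\item $C_o\cap\{\Delta=0\}$ is finite and contained in $Y$.
\end{itemize}
Let $Z\subset C$ be the zero scheme of $\Delta$. It is projective over $S$ with finite closed fibre, so it is finite over $S$. It is a relative Cartier divisor, it lies in $Y$, and it contains $\sigma$. The schemes $Z$ and $3Z$ are finite and flat over $S$, of degrees $l$ and $3l$ say.

The closed fibre of $3Z$ is a finite subscheme of a smooth curve, so its coordinate ring is generated by one element. By Nakayama's lemma, a lift $t$ of this element generates $\cO(3Z)$ over $A$. Subtracting an element of $A$, we may assume that $t$ vanishes on $\sigma$. Then
$$\cO(Z)=A[t]/(d),\qquad\cO(3Z)=A[t]/(d^3),$$
for a monic polynomial $d$ of degree $l$ with $d(0)=0$. Indeed $\cO(Z)$ is free on $1,t,\dots,t^{l-1}$, which gives $d$. The ideal of $Z$ in $3Z$ has cube zero, so $A[t]/(d^3)$ surjects onto $\cO(3Z)$, and both are free of rank $3l$. Thus $3Z$ is a closed subscheme of both $Y$ and $\IA^1_S$.

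\emph{Step 3: a complete rational curve in $B$.}
Choose affine coordinates on the factors of $B$ which are finite on the image of $Z_o$, and hence on that of $Z$. The projection $3Z\to B$ is then given by polynomials $p_1,\dots,p_k\in A[t]$ of degree less than $3l$. For constants $(a_i,b_i)\in\IC^2$ put
$$u_i(t)=[\,p_i+a_id^3:1+b_id^3\,],$$
regarding both entries as binary forms of degree $3l$.

At any point of $\IP^1\setminus Z_o$ in the closed fibre, including $\infty$, the $2k$ entries are affine coordinates on the space of constants. The conditions that some pair of entries vanishes, or that $u(t)\in D_o$, therefore have codimension at least two. So for general constants neither occurs anywhere on $\IP^1\setminus Z_o$. On $Z_o$ the second entries equal $1$.

By properness we obtain an $S$-morphism $u:\IP^1_S\to B_S$ extending the projection from $3Z$. The closed set $u^{-1}(D)$ meets the closed fibre at most in the point $t=0$. It is therefore finite over $S$ and contained in $\IA^1_S$, and its only possible closed point is $(o,0)$.

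\emph{Step 4: lifting the curve.}
We claim that $d$ annihilates the $A[t]$-module $\coker u^*\phi$. This module is supported on $u^{-1}(D)$, so we may check this in the local ring at $(o,0)$. On $3Z$ both $\Delta$ and $d$ generate the ideal of $Z$. Hence $(u^*\Delta,d^3)=(d)$ in this local ring, and $(u^*\Delta)=(d)$ by Nakayama's lemma. The claim follows, as $\Delta$ annihilates $\coker\phi$.

The inclusion $3Z\subset Y$ is a section of the affine bundle $u^*\cA$ over $3Z$. Since $\IA^1_S$ is affine, it extends to a section $c_1$ over $\IA^1_S$. Then $\Phi(c_1)$ is divisible by $d^3$. By the claim, $\Phi(c_1)=d^2\phi(c_2)$ for some section $c_2$ of $u^*F_0$. Put
$$c=c_1-d^2c_2.$$
This is a morphism $\IA^1_S\to Y$ which agrees with the inclusion on $2Z$. As $t$ divides $d$, we have $c(0)=\sigma$, and $c_o'(0)$ spans the tangent line to $C_o$.

Finally, $c^{-1}(Y\setminus U)$ is a closed subset of $u^{-1}(D)$ which does not contain $(o,0)$. So it is empty.
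\end{proof}

\section{Construction of the sprays}\label{sn:proof}

Assume \eqref{hyp}, and fix an admissible open substack $\fU\subset\fM$.

\subsection{Algebraic families}

\begin{prop}\label{prop:alg}
The stack $\fU$ is smooth. Moreover, for each object $x_0$ of $\fU$ there are points $y_1,\dots,y_k\in\Sigma\setminus\alpha$ with the following property.

Let $V$ be an irreducible affine variety, and let $x:V\to\fU$ be a family with $x(o)\cong x_0$ for some $o\in V$. Suppose its underlying bundle is trivial on each $V\times\{y_i\}$. Then for any proper subspace $T'\subset T_{x_0}\fU$ there is a family $V\times\IA^1\to\fU$ which restricts to $x$ on $V\times\{0\}$, and whose derivative along $\IA^1$ at $(o,0)$ is not in $T'$.
\end{prop}

\begin{proof}
Write $x_0=(E,\pi,\nabla)$ and choose the $y_i$ by Proposition \ref{prop:hecke}. Since $V$ is affine, the trivialisations on $V\times\{y_i\}$ extend to trivialisations modulo $z^4$. Changing them by elements of $G_{\rm ad}(\IC[z]/z^4)$, we may assume that the conclusions of Proposition \ref{prop:hecke} hold at $o$. Hecke modification now gives a family $E_{v,u}$ of polar bundles over $V\times B$.

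Choose an effective divisor $P$ on $\Sigma\setminus\alpha$ so large that $H^1(E_{v,u}\otimes\omega(P))=0$ for all $(v,u)$. The connections which are allowed additional poles along $P$ form an affine bundle $\cA$ over $V\times B$, modelled on the bundle $F_0$ with fibres $H^0(E_{v,u}\otimes\omega(P))$. Taking the principal part along $P$ is an affine map $\Phi$ to the bundle $F_1$ with fibres $H^0(E_{v,u}\otimes\omega(P)|_P)$. Thus
$$Y=\Phi^{-1}(0)=(V\times B)\times_{\fP}\fM,$$
and $x$ gives a section $\sigma:V\to Y$ over $0\in B$. Let $D\subset V\times B$ and $U\subset Y$ be the preimages of $\fD$ and $\fU$.

The cokernel of the linear part $\phi$ is $H^1(E_{v,u}\otimes\omega)=H^0(E_{v,u})^*$. So $\phi$ is surjective outside $D$, and conditions b) and c) of \S\ref{sn:linear} hold by Proposition \ref{prop:hecke}.

We check a). To first order in $u_i$, the connection $\nabla$ acquires on $E_u$ the principal part of $\pm u_i\nabla(z^{-1}e_i)$ at $y_i$. Modulo the image of $\phi$, the derivative of $\Phi_o$ along $u_i$ is therefore the class of this principal part in $H^1(E\otimes\omega)$. Its pairing with $s\in H^0(E)$ is, up to sign,
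$$\operatorname{Res}_{y_i}\bigl(\nabla(z^{-1}e_i),s\bigr)=-\ell_i(\nabla s).$$
Here $\nabla s\in W$, by the choice of $N$. If all these pairings vanish then $\nabla s=0$, since the $\ell_i$ span $W^*$. Then $s=0$ by admissibility. This proves a).

In particular $Y_o$ is smooth at $\sigma(o)$. The map $Y_o\to\fM$ is smooth there too, being a base change of $B\to\fP$. Taking $V$ to be a point, we see that $\fU$ is smooth. We also see that the preimage of $T'$ in $T_{\sigma(o)}Y_o$ is a proper subspace.

Apply Proposition \ref{prop:linear} to the local ring of $V$ at $o$. The resulting morphism is defined over a principal neighbourhood $V_a=\{a\ne0\}$ of $o$. So we have a $V$-morphism $c:V_a\times\IA^1\to U$, equal to $\sigma$ at $t=0$, with the required derivative.

It remains to extend $c$ over $V$, which we do by Gromov's rescaling argument \cite[3.5.B]{Gro}. The part of $Y$ over $V\times\IA^k$ is affine and contains $\sigma$. Embed it as a closed subscheme of an affine space over $V$. On some open set $\{1+tp\ne0\}$ we can then write
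$$c=\sigma+\frac{tq}{(1+tp)^j},$$
where $p$ and the components of $q$ lie in $\cO(V_a)[t]$. Replace $t$ by $a^Mt$, with $M$ large. Then $tp$ and $tq$ become regular on $V\times\IA^1$ and vanish on $\{a=0\}$. So $c$ extends across $\{a=0\}$, where it equals $\sigma$ and thus stays in $U$. Its derivative at $(o,0)$ has been multiplied by $a(o)^M\neq0$.
\end{proof}

\subsection{Holomorphic families}

Call a holomorphic family of objects of $\fU$ \emph{algebraisable} if it is the pullback, by a holomorphic map, of an algebraic family $V\to\fU$ with $V$ an irreducible affine variety.

\begin{lem}\label{lem:algble}
A holomorphic family of objects of $\fU$ defined near a compact convex set $K$ is algebraisable on some convex open neighbourhood $\Omega$ of $K$.
\end{lem}

\begin{proof}
Let $\cO(1)$ be an equivariant ample line bundle on $\Sigma'$. By compactness we can choose $m$ and $\Omega$ so that each bundle $E(m)$ in the family over $\Omega$ is globally generated on $\Sigma'$ and has no first cohomology. The spaces $H^0(\Sigma',E(m))$ form a bundle of $\Gamma$-modules over $\Omega$. By Grauert's theorem it is trivial, with fibre $I$ say.

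The objects of $\fU$ equipped with an equivariant surjection $I\otimes\cO(-m)\to E$ are parametrised by a quasi-projective scheme $T$. Indeed the bracket, the connection and the identification of $\Out(\g)$-torsors are parametrised by a scheme which is affine and of finite type over an open part of a Quot scheme, and the remaining conditions are locally closed. By GAGA our family is induced by a holomorphic map $\Omega\to T$.

Replace $T$ by the Zariski closure of the image, which is irreducible. By Jouanolou's lemma \cite{Jou} there is an affine variety $V$ which is a torsor under a vector bundle on $T$. Since $\Omega$ is Stein, the map lifts to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be $\cR^\irr_{\rm ad}$ or $\cR^G_{\rm ad}$, and let $\fU$ be the corresponding admissible substack (Lemma \ref{lem:adm}). Let $f$ be a holomorphic map to $X$ from a neighbourhood of a compact convex set $K$. By Theorem \ref{thm:RH} and Lemma \ref{lem:algble}, it gives an algebraisable family $x$ over a convex neighbourhood $\Omega$ of $K$.

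Suppose $x$ has been extended to an algebraisable family over $\Omega\times\IC^j$, induced by $\psi:\Omega\times\IC^j\to V$. Suppose that at some $p\in K$ the derivative along $\IC^j$ at $(p,0)$ has image a proper subspace $T'\subset T_{x(p)}\fU$.

Let $y_1,\dots,y_k$ be the points attached to $x(p)$ by Proposition \ref{prop:alg}. The trivialisations at these points form a principal $G_{\rm ad}^k$-bundle $V_1\to V$, and $V_1$ is again affine and irreducible. Since $\Omega\times\IC^j$ is convex, $\psi$ lifts to a map $\psi_1$ to $V_1$. Apply Proposition \ref{prop:alg} to $V_1$, with $o=\psi_1(p,0)$, and pull back by $\psi_1\times\mathrm{id}$. The result is an algebraisable family over $\Omega\times\IC^{j+1}$ extending the previous one. The rank of the derivative has increased at $p$, and has not decreased anywhere on $\Omega$.

Surjectivity of the derivative is an open condition, and $K$ is compact. So after finitely many steps we have a family over some $\Omega\times\IC^j$, extending $x$, whose derivative along $\IC^j$ is surjective on a neighbourhood of $K\times\{0\}$.

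By Theorem \ref{thm:RH} this family gives a principal $\bH$-bundle on $\Omega\times\IC^j$ with an equivariant map to $X$. The bundle is trivial, so the section over $\Omega\times\{0\}$ given by $f$ extends. We obtain a holomorphic map $\tilde f:\Omega\times\IC^j\to X$ extending $f$. Theorem \ref{thm:RH} also identifies the tangent spaces of the smooth stack $\fU$ with the normal spaces to the $\bH$-orbits in $X$. Hence
$$s(p,t,\eta)=\exp(\eta)\cdot\tilde f(p,t),\qquad t\in\IC^j,\quad\eta\in\operatorname{Lie}(\bH),$$
is a spray over $f$ which is dominating near $K$.

By Theorem \ref{thm:kus} the manifold $X$ is Oka. By \S\ref{ssn:adj} so are $\cR^\irr$ and $\cR^\good$, and hence so is the base $\cR^\good/\bH$ of the principal bundle $\cR^\good$.
\end{proof}

\subsection{Examples}

Let $g,n\ge2$ with $(g,n)\ne(2,2)$, and let $\cC_1,\dots,\cC_m$ be any conjugacy classes of $\GL_n(\IC)$. Theorem \ref{thm:main} says that the irreducible solutions of
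$$[A_1,B_1]\cdots[A_g,B_g]\,M_1\cdots M_m=1,\qquad M_i\in\cC_i,$$
form an Oka manifold, both before and after dividing by conjugation. The same is true if some of the $M_i$ are replaced by the Stokes data of irregular singularities, with fixed formal types.

A connected Oka manifold of dimension $d$ is the image of a holomorphic map from $\IC^d$ \cite{For17}. So in all these cases a single entire family contains every irreducible representation in a given component.

In the coprime case the proof also gives an algebraic statement. Fix a degree coprime to $n$. Let $\cM_{\rm Dol}$ be the moduli space of stable trace-free Higgs bundles of rank $n$ with fixed determinant of that degree. Let $\cM_{\rm DR}$ be the corresponding space of connections, with one simple pole with scalar residue. A smooth variety is \emph{algebraically elliptic} if its identity map has a dominating algebraic spray, defined on the total space of a vector bundle.

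\begin{cor}
If $g,n\ge2$ and $(g,n)\ne(2,2)$, then $\cM_{\rm DR}$ and $\cM_{\rm Dol}$ are algebraically elliptic. In particular Hitchin's hyperk\"ahler manifold is Oka in every complex structure of its twistor family.
\end{cor}

\begin{proof}
Take trivial formal data. Passing to trace-free endomorphisms is a finite \'etale map from $\cM_{\rm DR}$ to an open and closed part of $\fU$. By coprimality there is a universal vector bundle, so the triviality hypothesis of Proposition \ref{prop:alg} holds on an affine neighbourhood $V$ of any point. The resulting families over $V\times\IA^1$ lift to the finite \'etale cover $\cM_{\rm DR}$.

We thus have Zariski local algebraic sprays whose derivatives span each tangent space. This implies algebraic subellipticity \cite[3.5.B]{Gro}, which is equivalent to algebraic ellipticity \cite{KZ}.

For $\cM_{\rm Dol}$, replace connections by Higgs fields $\theta$, and $\nabla$ by $\ad\theta$, in the proof of Proposition \ref{prop:alg}. Admissibility still holds: a stable Higgs bundle has no non-zero trace-free endomorphism, and any Higgs field on a stable bundle is stable. The rest of the argument is unchanged.

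Finally, every fibre of the twistor family is biholomorphic to $\cM_{\rm DR}$, to $\cM_{\rm Dol}$ or to the complex conjugate of $\cM_{\rm Dol}$ \cite{Hit,Sim}.
\end{proof}

\end{document}
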